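# Balancing Error-Correcting Codes at the Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some translate of any binary code of even length $n$ and size $2^k$ contains at least about $2^k/\sqrt{\pi n/2}$ balanced words. Thus balancing an error-correcting code need only cost $\frac12\log n+0.33$ bits, whereas Knuth-like schemes pay about $\log n$ bits or more and require codes of a special form. We attain the smaller cost efficiently. For every linear code of rate bounded away from zero, and every weight within $O(\sqrt n)$ of $n/2$, we construct in deterministic polynomial time a fixed-length encoder that meets the averaging bound up to a factor $1-\varepsilon$. With a randomized set-up, the same holds for arbitrary codes. We also construct explicit linear balancing sets of dimension $O(\log n)$, which answers a question of Mazumdar, Roth and Vontobel.

## I. Introduction

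A binary word of even length $n$ is *balanced* if it has weight $n/2$. Knuth [1] showed how to balance any message by inverting a prefix, at a cost of about $\log n$ redundant bits. The minimum possible cost is $\frac12\log n+0.326$ bits asymptotically. When no errors occur, this gap is well understood. The variable-length schemes of Weber and Immink [2], [3] and of Dao, Kiah and Nguyen [4] come within a constant of the minimum on average. Enumerative and arithmetic coding [5]–[7] do so with fixed length.

Storage channels do make errors, so one wants balanced codes with a prescribed minimum distance. Existence is easy. By the averaging argument of Bassalygo and Elias [8], some translate of any code contains at least the average proportion of balanced words. Hence the redundancies of error correction and of balancing simply add. However, the argument gives no way of mapping messages to these words. Efficient encoding of constant-weight codes is Research Problem 17.3 of MacWilliams and Sloane [9].

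Early constructions of error-correcting balanced codes appear in [10], [11]. Later work sought to convert a given code into a balanced one. Weber, Immink and Ferreira [12] protect Knuth's index with a second, short balanced code. Mazumdar, Roth and Vontobel [13] use codes that contain a *linear balancing set*. They show that most subspaces of dimension slightly above $\frac32\log n$ are balancing sets, and they ask for an explicit one of dimension $O(\log n)$. Chee, Kiah and Wei [14] balance cyclic codes at a cost of $\log n+1$ bits.

Dao, Kiah and Nguyen [4] give a variable-length version of the cyclic method. They find that its average cost is asymptotic to $\log n$ even when the code is the whole space. Finally, enumerative coding on the syndrome trellis of an $[n,k]$ code meets the averaging bound, but its running time grows as $2^{n-k}$. To our knowledge, no polynomial-time method was known that balances an arbitrary linear code of positive rate at a cost of $O(\log n)$ bits.

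We show that the averaging bound itself can be attained in polynomial time. Our schemes partition the code into cosets of a subcode of polynomial size, and they use nearly all the balanced words of a coset rather than only the first. That the choice among several balancing positions can carry data was observed in [2]. The difficulty here is to guarantee enough choices, in a code that we do not control. The next section makes this precise and states the results.

## II. Preliminaries

Logarithms are to base two and $[n]=\{1,\dots,n\}$. Let $\mathcal B(n,w)$ be the set of words of weight $w$ in $\mathbb F_2^n$, and put $\delta=\delta(n,w)=2^{-n}\binom nw$. We write $e(x)=\exp(2\pi \mathrm{i}x)$, and $\|x\|$ is the distance from $x$ to the nearest integer. For $y\in\mathbb F_2^n$, let $\chi_\nu(y)=(-1)^{y_\nu}$. The mean of a function $F$ over $\mathbb F_2^n$ is $\mathbb EF$.

**Definition 1.** Let $\mathcal C\subseteq\mathbb F_2^n$. A *$(\mathcal C,w,M)$-balancing scheme* consists of a word $v$, an injective encoder from a set of $M$ messages to $(v+\mathcal C)\cap\mathcal B(n,w)$, and a decoder that inverts it. Its *cost* is $\rho=\log(|\mathcal C|/M)$.

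If $\mathcal C$ has distance $d$, the encoded words have distance at least $2\lceil d/2\rceil$. A receiver subtracts $v$ and corrects errors with any decoder for $\mathcal C$. Restricting the messages to bit strings loses less than one further bit.

The mean of $|(v+\mathcal C)\cap\mathcal B(n,w)|$ over all $v$ is $\delta|\mathcal C|$. Our target cost is therefore $\log(1/\delta)$, which is the best possible when $\mathcal C=\mathbb F_2^n$. By Stirling's formula,
$$\log\frac1{\delta(n,n/2)}=\frac12\log n+\frac12\log\frac\pi2+o(1),\qquad \frac12\log\frac\pi2=0.3257\ldots\tag{1}$$
Moreover, for fixed $\Gamma$ and large $n$, there is a constant $c_\Gamma>0$ such that $\delta(n,w)\ge c_\Gamma/\sqrt n$ whenever $|w-n/2|\le\Gamma\sqrt n$.

A *linear balancing set* is a subspace of $\mathbb F_2^n$ all of whose cosets contain a balanced word. The following is known.

**Theorem 1** ([13], [15]). *For even $n$, every linear balancing set has dimension at least $\log n$, and one of dimension $\lceil\frac32\log n\rceil$ exists.*

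### A. Our Contributions

(I) In Section III we give Scheme I, which needs random bits once, when it is set up. It applies to any code.

**Theorem 2.** *Let $\mathcal C$ be the image of an injective map $\mathrm{enc}:\mathbb F_2^k\to\mathbb F_2^n$, let $0\le w\le n$, and let $0<\varepsilon<1$. A randomized algorithm, running in time polynomial in $n/(\delta\varepsilon)$ with calls to $\mathrm{enc}$, outputs with probability at least $1-\varepsilon$ a $(\mathcal C,w,M)$-balancing scheme with $M\ge(1-\varepsilon)\delta2^k$. The encoder and decoder are deterministic. Each makes $O(k/(\delta\varepsilon^6))$ calls to $\mathrm{enc}$ and at most one call to its inverse.*

(II) Our main result removes the randomness for linear codes. Scheme II is described in Section IV and its analysis is completed in Section V.

**Theorem 3.** *Fix $0<R\le1$, $\Gamma\ge0$ and $0<\varepsilon<1$. Given a generator matrix of a binary linear $[n,k]$ code $\mathcal C$ with $k\ge Rn$, and a weight $w$ with $|w-n/2|\le\Gamma\sqrt n$, we can construct a $(\mathcal C,w,M)$-balancing scheme with*
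$$M\ge(1-\varepsilon)\binom nw2^{k-n}.$$
*The construction, the encoder and the decoder all run in deterministic polynomial time.*

Nothing is assumed about the distance, the dual distance or the symmetries of $\mathcal C$. So every asymptotically good linear code yields a balanced code of the same length and at least the same distance, at a cost of at most $\frac12\log n+0.33$ bits for large even $n$. The exponent of the running time depends on $R,\Gamma,\varepsilon$ and is very large. Scheme I is much faster.

**Corollary 4.** *Let $n$ be even and large, and let $t\lceil\log(n+1)\rceil\le n/2$. There is a balanced code of length $n$ that corrects $t$ errors and has redundancy at most*
$$t\lceil\log(n+1)\rceil+\tfrac12\log n+0.33 .$$
*It is constructed, encoded and decoded in deterministic time $n^{O(1)}$, with an exponent independent of $t$. For fixed $t$, the redundancy is optimal up to an additive constant.*

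The construction of [14] has redundancy $(t+1)\log n+1$.

(III) In Section VI we answer the question of [13] in a stronger form.

**Theorem 5.** *Fix $\Gamma\ge0$ and $0<\varepsilon<1$. For large $n$, we can construct in deterministic polynomial time a subspace $\mathcal D^*\subseteq\mathbb F_2^n$ of dimension $O(\log n)$ such that, for every $y\in\mathbb F_2^n$ and every $w$ with $|w-n/2|\le\Gamma\sqrt n$,*
$$|(y+\mathcal D^*)\cap\mathcal B(n,w)|\ge(1-\varepsilon)\,\delta(n,w)\,|\mathcal D^*|.$$
*In particular, $\mathcal D^*$ is a linear balancing set when $n$ is even.*

Bazzi [16] proved that *almost all* cosets of dual BCH codes have nearly binomial weight distributions. Pseudorandom generators such as [17] handle all translates, but they are not linear and so do not partition a code into cosets.

**Table I.** Cost of balancing an error-correcting code, for $w=n/2$ and large $n$.

| Scheme | Input code | Cost | Remarks |
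|---|---|---|---|
| [12] | linear, with a short balanced code | at least $\max(d,\log n)$ | length increases |
| [13] | contains a linear balancing set | about $\frac32\log n$ | random set |
| [14] | cyclic | $\log n+1$ | deterministic |
| [4], Scheme C | cyclic | $\sim\log n$ for the whole space | variable length |
| Trellis enumeration | linear | $\frac12\log n+0.33$ | time $2^{n-k}n^{O(1)}$ |
| Scheme I | arbitrary | $\frac12\log n+0.33$ | randomized set-up |
| Scheme II | linear, rate at least $R$ | $\frac12\log n+0.33$ | deterministic |

## III. First Balancing Scheme: Arbitrary Codes

For a word $v$, let $G_v=\{x\in\mathbb F_2^k:\mathrm{wt}(v+\mathrm{enc}(x))=w\}$. Suppose that we know a subspace $\mathcal D\subseteq\mathbb F_2^k$ such that every coset of $\mathcal D$ contains at least $M_0$ elements of $G_v$. Fix a complement $\mathcal D'$ of $\mathcal D$ and an ordering of $\mathcal D$.

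**Scheme I**

INPUT: $y\in\mathcal D'$ and $i\in[M_0]$

OUTPUT: a word of $(v+\mathcal C)\cap\mathcal B(n,w)$

1. Run through $y+\mathcal D$ and let $x$ be the $i$-th element that lies in $G_v$.
2. Output $v+\mathrm{enc}(x)$.

The decoder recovers $x$, projects it onto $\mathcal D'$ to obtain $y$, and runs through $y+\mathcal D$ to find $i$. The number of messages is $M=M_0 2^k/|\mathcal D|$. Thus the cost depends on the proportion $M_0/|\mathcal D|$ and not on the dimension of $\mathcal D$. This is why Theorem 1 is no obstacle.

### A. Instructive Example

Let $\mathcal C$ be the $[8,4,4]$ code spanned by $11111111$, $11001100$, $11110000$ and $10101010$, and let $v=11000000$. We identify $\mathcal C$ with $\mathbb F_2^4$ and let the last two generators span $\mathcal D$. Then
$$v+\mathcal D=\{11000000,\ 00110000,\ 01101010,\ 10011010\}$$
has two balanced words. So do the other three cosets of $\mathcal D$ in $v+\mathcal C$. Always taking the first balanced word would convey two bits. Scheme I conveys three, and the resulting code has distance four.

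### B. Redundancy Analysis

We show that a random $\mathcal D$ works. The squaring step below is the one used for covering codes and in [13]. Its use with an exponential potential comes from list decoding [18].

**Lemma 6.** *Let $G\subseteq\mathbb F_2^k$ have density $\alpha>0$, and let $\mathcal D$ be spanned by $\ell_1+\ell_2$ independent uniform vectors. Put*
$$\Delta=\max_y\Big(1-\frac{|G\cap(y+\mathcal D)|}{\alpha|\mathcal D|}\Big).$$
*Then $\Delta\ge0$ and $\mathbb E\Delta\le(\alpha2^{\ell_1})^{-1/2}+k2^{-\ell_2}$.*

*Proof.* The density of $G$ averages to $\alpha$ over the cosets, so $\Delta\ge0$.

Let $b_1,\dots,b_{\ell_1}$ be the first $\ell_1$ vectors. Let $X(y)$ be the fraction of $u\in\mathbb F_2^{\ell_1}$ with $y+\sum_iu_ib_i\in G$, and set $\psi(y)=\max(0,1-X(y)/\alpha)$. When $y$ is uniform as well, the points $y+\sum_iu_ib_i$ are uniform and pairwise independent. Hence
$$\mathbb E\psi=\tfrac12\mathbb E|1-X/\alpha|\le\tfrac12(\alpha2^{\ell_1})^{-1/2}.$$

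Now fix $b_1,\dots,b_{\ell_1}$, and call the remaining vectors $b'_1,\dots,b'_{\ell_2}$. Define
$$\psi_0=\psi,\qquad \psi_j(y)=\psi_{j-1}(y)+\psi_{j-1}(y+b'_j),\qquad \Phi_j=\mathbb E_y\,2^{\psi_j(y)}.$$
The mean of $\Phi_j$ over $b'_j$ is $\Phi_{j-1}^2$. By Jensen's inequality, $\mathbb E\log\Phi_{\ell_2}\le2^{\ell_2}\log\Phi_0$. Since $0\le\psi\le1$, we have $\log\Phi_0\le\log(1+\mathbb E_y\psi)\le2\,\mathbb E_y\psi$.

The density of $G$ in $y+\mathcal D$ is the mean of $X(y+\sum_ju_jb_j')$ over $u\in\mathbb F_2^{\ell_2}$. Therefore
$$\Delta\le2^{-\ell_2}\max_y\psi_{\ell_2}(y)\le2^{-\ell_2}(k+\log\Phi_{\ell_2}).$$
Taking expectations proves the lemma. ∎

*Proof of Theorem 2.* Put $\varepsilon'=\varepsilon/2$, and let $\alpha(v)$ be the density of $G_v$. For uniform $v$, the quantity $\alpha(v)$ has mean $\delta$ and is at most $1$. So it is at least $(1-\varepsilon'/2)\delta$ with probability at least $\varepsilon'\delta/2$. We draw polynomially many words $v$, estimate each $\alpha(v)$ within $\varepsilon'\delta/4$ by sampling, and keep the best. With probability at least $1-\varepsilon'$, the chosen word has $\alpha(v)\ge(1-\varepsilon')\delta$.

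Take the least $\ell_1,\ell_2$ with $2^{\ell_1}\ge8/(\delta\varepsilon'^4)$ and $2^{\ell_2}\ge2k/\varepsilon'^2$. Lemma 6 gives $\mathbb E\Delta\le\varepsilon'^2$, so $\Delta\le\varepsilon'$ with probability at least $1-\varepsilon'$. We may then take $M_0=\lceil(1-\varepsilon)\delta|\mathcal D|\rceil$. Finally, $|\mathcal D|=O(k/(\delta\varepsilon^6))$. ∎

**Remark.** When $\mathrm{enc}$ is linear, a single Walsh–Hadamard transform of length $|\mathcal D|$ gives the weights of all words in a coset. For $w=n/2$ and $\varepsilon=1/\log n$, Scheme I then attains (1) with $n^{3/2}(\log n)^{O(1)}$ operations beyond those needed for $\mathcal C$. Also, the proof uses only the size of $\mathcal B(n,w)$ and a membership test. It therefore applies to other constraints and to the alphabet $\mathbb Z_q$, and in particular to constant-composition codes.

## IV. Second Balancing Scheme: A Deterministic Construction

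We do not know how to test efficiently whether all cosets of a subspace are good. Instead, we build a subcode together with a lower bound on the number of good words in each coset. The bound is simple enough to be summed over exponentially many cosets. The following proposition is proved in Section V.

**Proposition 7.** *Fix $R,\Gamma,\varepsilon$ as in Theorem 3. There are constants $K$ and $Q$, with $Q$ a power of two, such that the following holds for large $n$. Given a linear $[n,k]$ code $\mathcal C$ with $k\ge Rn$, we can compute in deterministic polynomial time a subcode $\mathcal D$ of dimension $O(\log n)$ and, for each $w$ with $|w-n/2|\le\Gamma\sqrt n$, a function $F:\mathbb F_2^n\to\mathbb R$ with these properties.*

*(F1) $F=F_0+\mathbf 1[\mathrm{wt}\equiv w \pmod Q]\cdot F_1$, where $F_0,F_1$ are real polynomials of degree at most $K$ in $\chi_1,\dots,\chi_n$. Their coefficients have absolute sum $n^{O(1)}$ and are computable to any inverse-polynomial precision.*

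*(F2) For every $y\in\mathbb F_2^n$, the fraction of words of weight $w$ in $y+\mathcal D$ is at least the mean of $F$ over $y+\mathcal D$.*

*(F3) $\mathbb EF\ge(1-\varepsilon/2)\delta$.*

*For $\mathcal C=\mathbb F_2^n$ we may take $Q=4$.*

To sum $F$, we use Viola's generator, built from the small-bias spaces of Naor and Naor.

**Theorem 8** ([19], [20]). *Fix $Q$. Given $N$ and $\eta>0$, we can construct in deterministic time $(N/\eta)^{O(1)}$ a multiset $H\subseteq\mathbb F_2^N$ such that, for every polynomial $P$ over $\mathbb F_2$ of degree at most $Q$, the means of $(-1)^P$ over $H$ and over $\mathbb F_2^N$ differ by at most $\eta$.*

**Lemma 9.** *The mean of $F$ over a given affine subspace can be computed within $\eta$ in deterministic time $(n/\eta)^{O(1)}$.*

*Proof.* By Lucas' theorem, the $i$-th binary digit of $\mathrm{wt}(y)$ is the elementary symmetric polynomial of degree $2^i$ in $y$, taken over $\mathbb F_2$. So the indicator in (F1) equals $(1-(-1)^{P})/2$ for some $P$ of degree less than $Q$. Hence $F$ is a combination of functions $(-1)^{P'}$ with $\deg P'\le Q$, and the coefficients have absolute sum $n^{O(1)}$. Restriction to an affine subspace does not raise degrees. Apply Theorem 8 with error $\eta/n^{O(1)}$. ∎

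Let $\ell=\dim\mathcal D$ and $n'=n-\ell$. Choose a basis $b_1,\dots,b_n$ of $\mathbb F_2^n$ whose last $k$ vectors span $\mathcal C$ and whose last $\ell$ vectors span $\mathcal D$. For a binary string $p$ of length $j\le n'$, put
$$W(p)=\sum_{i\le j}p_ib_i+\mathrm{span}(b_{j+1},\dots,b_n).$$
Set $\eta=\varepsilon\delta/(4n+4)$. Let $\mu(p)$ be the mean of $F$ over $W(p)$, and let $\tilde\mu(p)$ be its estimate within $\eta$ from Lemma 9. Define
$$N(p)=\max\Big\{0,\ \Big\lceil2^{n-j}\big(\tilde\mu(p)-(2(n'-j)+1)\eta\big)\Big\rceil\Big\}.$$

Starting from the empty string, repeatedly append the bit that gives the larger $\tilde\mu$, until we have a string $p^*$ of length $n-k$. Then $W(p^*)$ is a translate $v+\mathcal C$. Set $M=N(p^*)$.

**Scheme II**

INPUT: $x\in\{0,\dots,M-1\}$

OUTPUT: a word of $(v+\mathcal C)\cap\mathcal B(n,w)$

1. Set $p\gets p^*$.
2. While $p$ has length less than $n'$: if $x<N(p0)$, set $p\gets p0$; otherwise set $x\gets x-N(p0)$ and $p\gets p1$.
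3. List the words of weight $w$ in $W(p)$ in lexicographic order, and output the $(x+1)$-th.

This is Cover's enumerative coding [5], run on lower bounds instead of exact counts. Approximate counts are used in a similar way in [21], [22]. The plan of selecting a coset and certifying that it has many usable words also appears in recent work on edit-correcting codes [23].

### A. Redundancy Analysis

**Lemma 10.** *If $p$ has length $j<n'$, then $N(p)\le N(p0)+N(p1)$. If $p$ has length $n'$, then $W(p)$ contains at least $N(p)$ words of weight $w$.*

*Proof.* We have $\mu(p)=\frac12(\mu(p0)+\mu(p1))$. Hence
$$\tilde\mu(p)-(2(n'-j)+1)\eta\le\frac12\sum_{a\in\{0,1\}}\Big(\tilde\mu(pa)-(2(n'-j)-1)\eta\Big).$$
Multiply by $2^{n-j}$. The first claim follows because $x\mapsto\max(0,\lceil x\rceil)$ is nondecreasing and subadditive.

If $j=n'$, then $W(p)$ is a coset of $\mathcal D$ and $N(p)\le\max(0,\lceil|\mathcal D|\mu(p)\rceil)$. Now apply (F2). ∎

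*Proof of Theorem 3.* For bounded $n$ we search exhaustively, so assume that $n$ is large. By Lemma 10, Step 2 preserves the inequality $0\le x<N(p)$, and Step 3 finds a word.

The decoder reads $p$ from the coordinates of the output in the basis $b_1,\dots,b_n$. It lists $W(p)$ to find the final value of $x$, and then undoes the subtractions of Step 2. Both algorithms run in polynomial time, because $|\mathcal D|=n^{O(1)}$.

Each greedy step in the choice of $p^*$ lowers $\mu$ by at most $2\eta$. So $\mu(p^*)\ge\mathbb EF-2(n-k)\eta$. By (F3),
$$M\ge2^k\big(\mu(p^*)-(2k+2)\eta\big)\ge2^k\big(\mathbb EF-(2n+2)\eta\big)\ge(1-\varepsilon)\delta2^k.\qquad∎$$

*Proof of Corollary 4.* A BCH code shortened to length $n$ corrects $t$ errors in polynomial time, and its redundancy is at most $t\lceil\log(n+1)\rceil\le n/2$. Apply Theorem 3 with $R=\frac12$, $\Gamma=0$ and $\varepsilon=10^{-3}$, and use (1).

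For the converse we recall Johnson's argument. In a balanced code that corrects $t$ errors, no set of $n/2-t$ positions lies in the supports of two codewords. So the code has at most
$$\binom n{n/2-t}\Big/\binom{n/2}t=\binom n{n/2}\Big/\binom{n/2+t}t$$
words, and its redundancy is at least $(t+\frac12)\log n-O_t(1)$. ∎

## V. Analysis Using Matroids and Fourier Transforms

This section proves Proposition 7. We first find many small groups of coordinates that the code can flip independently, with side effects that we can later eliminate. We arrange these groups in triangular arrays, whose rows and columns generate $\mathcal D$. We then show that the weight distribution of most cosets has a rapidly decaying Fourier transform, and that a polynomial of bounded degree detects the exceptions.

### A. Isolating Coordinates

We need two classical algorithms.

**Theorem 11** ([24], [25]). *(i) If every subset $Z$ of a matroid satisfies $|Z|\le h\cdot\mathrm{rank}(Z)$, then the ground set can be partitioned into $h$ independent sets, in polynomial time. (ii) An integer-valued submodular function can be minimized in polynomial time.*

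Put $h=\lceil2/R\rceil$.

**Lemma 12.** *We can find in polynomial time a partition $[n]=V_0\cup V_1\cup\dots\cup V_h$, disjoint nonempty sets $S_1,\dots,S_T\subseteq V_0$, and codewords $c_{l,i}\in\mathcal C$ for $l\in[h]$ and $i\in[T]$, such that:*

*(i) $T\ge n/(4h^4)$, and all the $S_i$ have the same size $L\le2h^2$;*

*(ii) $c_{l,i}$ is zero on $V_l$, and on $V_0$ it is the indicator of $S_i$.*

We call the sets $S_i$ *atoms*. For $\mathcal C=\mathbb F_2^n$ we use instead $h=1$, $V_0=[n]$ and $S_i=\{i\}$, which also satisfy (i) and (ii).

*Proof.* Let $g_1,\dots,g_n$ be the columns of a generator matrix, and let $\mathrm{rk}(X)$ be the rank of the columns indexed by $X$. As in the theory of principal partitions [26], consider the submodular function $f(X)=h\,\mathrm{rk}(X)-|X|$. Put
$$\bar f(Y)=\min_{X\supseteq Y}f(X).$$
This function is nondecreasing, and Theorem 11(ii) computes it. It is submodular, as one sees by taking the union and intersection of two minimizers.

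Call $\bar f(Y\cup\{\nu\})-\bar f(Y)$ the *gain* of $\nu$ over $Y$. The gain lies in $\{0,\dots,h\}$ and does not increase as $Y$ grows. The minimizers for $Y$ are closed under union. The largest, denoted $\mathrm{cl}(Y)$, consists exactly of the elements of gain zero. In particular, $\mathrm{cl}(Y)$ grows with $Y$.

*A long run of equal gains.* Starting from the empty set, repeatedly add an element of largest gain, until all gains are zero. The successive gains do not increase. Their sum is $\bar f([n])-\bar f(\emptyset)\ge hk-n\ge n$. So some value $\tau\in[h]$ occurs in $T_0\ge n/h^2$ consecutive steps.

Let $Y$ be the set just before these steps, and let $\nu_1,\dots,\nu_{T_0}$ be the elements added. The gain of $\nu_i$ over $Y$ is at most $\tau$ by the greedy rule, and at least $\tau$ by submodularity. Submodularity then gives
$$\bar f\big(Y\cup\{\nu_i:i\in I\}\big)=\bar f(Y)+\tau|I|\qquad\text{for all }I\subseteq[T_0].\tag{2}$$

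*A direct sum.* Let $X_0=\mathrm{cl}(Y)$ and $P_i=\mathrm{cl}(Y\cup\{\nu_i\})\setminus X_0$. For $Z$ disjoint from $X_0$, put
$$\mathrm{rk}'(Z)=\mathrm{rk}(X_0\cup Z)-\mathrm{rk}(X_0),\qquad f'(Z)=h\,\mathrm{rk}'(Z)-|Z|=f(X_0\cup Z)-f(X_0).$$
Since $X_0$ is the largest minimizer, $f'(Z)>0$ for all nonempty $Z$. By (2), we have $f'(P_i)=\tau$ and $f'(\bigcup_{i\in I}P_i)\ge\tau|I|$. For $i\ne j$ it follows that
$$f'(P_i\cap P_j)\le2\tau-f'(P_i\cup P_j)\le0,$$
so the $P_i$ are disjoint.

Let $P$ be their union. The inequality $f'(P)\ge\sum_if'(P_i)$ now says that $\mathrm{rk}'(P)\ge\sum_i\mathrm{rk}'(P_i)$, so equality holds. Thus, modulo the span of $X_0$, the spans of the $P_i$ form a direct sum. Each summand is nonzero because $f'(P_i)>0$.

*The remaining coordinates.* Put $V_0=X_0\cup P$. Then $f(V_0)=\bar f(Y)+\tau T_0$, so by (2) no superset of $V_0$ has a smaller value of $f$. In other words,
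$$|Z|\le h\big(\mathrm{rk}(V_0\cup Z)-\mathrm{rk}(V_0)\big)\qquad\text{for all }Z\subseteq[n]\setminus V_0.$$
By Theorem 11(i), we can partition $[n]\setminus V_0$ into sets $V_1,\dots,V_h$, each linearly independent modulo the span of $V_0$.

For each $i$, choose a linear functional on the span of $V_0$ that vanishes on $X_0$ and on every $P_j$ with $j\neq i$, but not on all of $P_i$. Let $S_i\subseteq P_i$ be the set where it equals one. For each $l$, extend the functional to $\mathbb F_2^k$ so that it vanishes on $V_l$. Its values on $g_1,\dots,g_n$ form a codeword $c_{l,i}$ that satisfies (ii).

At least half of the $P_i$ have size at most $2n/T_0\le2h^2$. Among these, at least $T_0/(4h^2)\ge n/(4h^4)$ have the same value of $|S_i|$. We keep only those indices. ∎

### B. Triangular Arrays

Let $\Lambda=65$, and let $B$ be a large integer constant, chosen later. Let $m$ be the largest integer with $4B\Lambda^{2m}\le T$. Then $1\le m=O(\log n)$ for large $n$.

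We form $B$ triangular arrays. Their *cells* are indexed by $(a,i,j)$, where $a\in[B]$, $i,j\ge0$ and $i+j\le m$. The cell $(a,i,j)$ lies in *row* $(a,i)$ and *column* $(a,j)$, and its *level* is $s=i+j$. So level $s$ has $B(s+1)$ cells. Each cell of level $s$ is a union of $2\Lambda^{2(m-s)}$ atoms, and distinct cells are disjoint. There are enough atoms, since
$$2B\Lambda^{2m}\sum_{s\ge0}(s+1)\Lambda^{-2s}\le4B\Lambda^{2m}\le T.$$

For each $l\in[h]$ and each row, form the sum of the codewords $c_{l,\cdot}$ over the atoms of that row. For each column, form the sum of the codewords $c_{1,\cdot}$ over the atoms of that column. Let $\mathcal D\subseteq\mathcal C$ be the span of all these sums. Then
$$\dim\mathcal D\le(h+1)B(m+1)=O(\log n).$$
On $V_0$, these generators flip a row or a column, as in the Gale–Berlekamp switching game.

For $y\in\mathbb F_2^n$, define
$$z_{aij}=\frac12\sum_{\nu\in\text{cell }(a,i,j)}\chi_\nu(y).$$
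This is an integer, because cells have even size. For uniform $y$ and a cell of level $s$, it has mean zero and standard deviation $\sigma_s=\Lambda^{m-s}\sqrt{L/2}$.

Put $\lambda_s=1/(6\sigma_s)$ for $s<m$, and $\lambda_m=\frac12$. The maximality of $m$ gives $\Lambda^{2m}>n/(16h^4B\Lambda^2)$. Together with $1\le L\le2h^2$, this yields
$$\lambda_0\le h^2\Lambda\sqrt{B/n},\qquad 1<\lambda_s/\lambda_{s-1}\le3h\Lambda\quad(1\le s\le m).\tag{3}$$

**Definition 2.** A cell $(a,i,j)$ of level $s$ is *dominant* for $y$ if
$$\frac1{12\lambda_s}\le|z_{aij}|\le\frac1{2\lambda_s}\qquad\text{and}\qquad\sum_{i'>i}|z_{ai'j}|\le\frac14|z_{aij}|.$$

### C. Decay of the Fourier Transform

Put $Q=2^{h+1}$, and let
$$\varphi_y(\theta)=\mathbb E_{c\in\mathcal D}\ e\big(\theta\,\mathrm{wt}(y+c)\big).$$
We have no control over the coordinates outside $V_0$. We remove them by the repeated Cauchy–Schwarz argument of Babai, Nisan and Szegedy [27]. Håstad and Goldmann [28] similarly exploit the fact that each term of a sum misses one group of variables.

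**Lemma 13** (box inequality, cf. [27]). *Let $x_0,\dots,x_h$ be independent random variables. Let $\Phi,\Phi_0,\dots,\Phi_h$ be complex functions of them, of modulus at most one, where $\Phi_l$ does not depend on $x_l$. Then*
$$\Big|\mathbb E\,\Phi\prod_{l=0}^h\Phi_l\Big|^{2^{h+1}}\le\mathbb E\prod_{\omega\in\{0,1\}^{h+1}}\mathsf J^{\mathrm{wt}(\omega)}\,\Phi(x_0^{\omega_0},\dots,x_h^{\omega_h}),$$
*where $x_l^0,x_l^1$ are independent copies of $x_l$ and $\mathsf J$ is complex conjugation.*

**Lemma 14.** *Let $\xi\in[-\frac12,\frac12]$ be congruent to $Q\theta$ modulo $1$. If $|\xi|\le\lambda_s$ and level $s$ has $N_s$ dominant cells for $y$, then*
$$|\varphi_y(\theta)|\le\exp\Big(-\frac{N_s\,\xi^2}{576\,Q^2\lambda_s^2}\Big).$$

*Proof.* Write a uniform $c\in\mathcal D$ as a combination of the generators with independent uniform coefficients. Let $x_0=(x_{0,a,j})$ be the coefficients of the columns. For $l\in[h]$, let $x_l=(x_{l,a,i})$ be those of the $l$-th family of rows.

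By Lemma 12(ii), the weight of $y+c$ on $V_l$ does not depend on $x_l$. Its weight on $V_0$ is a constant minus
$$\sum_{a,i,j}z_{aij}\,(-1)^{x_{0,a,j}}\prod_{l=1}^h(-1)^{x_{l,a,i}}.$$
Apply Lemma 13, with $\Phi$ the contribution of $V_0$ and $\Phi_l$ the contribution of $V_l$ for $l\ge1$. As the $z_{aij}$ are integers, we obtain
$$|\varphi_y(\theta)|^Q\le\mathbb E\ e\Big(-\xi\sum_{a,i,j}z_{aij}\,u_{ai}\,u'_{aj}\Big),$$
where
$$u_{ai}=\prod_{l=1}^h\frac{(-1)^{x^0_{l,a,i}}-(-1)^{x^1_{l,a,i}}}2,\qquad u'_{aj}=\frac{(-1)^{x^0_{0,a,j}}-(-1)^{x^1_{0,a,j}}}2.$$
All these variables are independent. Each $u_{ai}$ equals $1$ with probability $1/Q$, and equals $0$ with probability at least $\frac12$. Each $u'_{aj}$ equals $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Averaging over the $u'_{aj}$ gives
$$|\varphi_y(\theta)|^Q\le\mathbb E_u\prod_{a,j}\cos^2(\pi X_{aj}),\qquad X_{aj}=\xi\sum_iz_{aij}u_{ai}.\tag{4}$$

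Consider a dominant cell $(a,i,j)$ of level $s$, and put $\beta=|\xi z_{aij}|$. Then $|\xi|/(12\lambda_s)\le\beta\le\frac12$. Let $\mathcal E_{ai}$ be the event
$$\Big\|\xi\sum_{i'\le i}z_{ai'j}u_{ai'}\Big\|\ge\frac\beta2.$$
The terms of $X_{aj}$ with $i'>i$ contribute at most $\beta/4$. So on $\mathcal E_{ai}$ we have $\|X_{aj}\|\ge\beta/4$. Since $\cos^2(\pi X)\le1-4\|X\|^2$, it follows that
$$\cos^2(\pi X_{aj})\le1-\frac{\beta^2}4\mathbf 1[\mathcal E_{ai}].\tag{5}$$

The event $\mathcal E_{ai}$ depends only on $u_{a0},\dots,u_{ai}$. Fix all of these except $u_{ai}$. The choices $u_{ai}=0$ and $u_{ai}=1$ give points at distance $\beta$ in $\mathbb R/\mathbb Z$, so at least one of them leads to $\mathcal E_{ai}$. Hence the right side of (5) has conditional mean at most $1-\beta^2/(4Q)$.

The cells of level $s$ lie in distinct rows and in distinct columns. In (4), use (5) for the columns of the dominant cells, and bound the other factors by one. Averaging out the $u_{ai}$ in decreasing order of $i$ gives
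$$|\varphi_y(\theta)|^Q\le\Big(1-\frac{\xi^2}{576\,Q\lambda_s^2}\Big)^{N_s}.\qquad∎$$

### D. Detecting Bad Words

Put $\kappa=\frac12\cdot4^{-2h^2}$.

**Lemma 15.** *There is a polynomial $\Pi\ge0$ in $\chi_1,\dots,\chi_n$, of degree at most $16h^2$, with the following properties.*

*(i) $\mathbb E\Pi=O(B^{-2})$, where the implied constant depends only on $h$.*

*(ii) If $\Pi(y)<1$, then every level $s$ has at least $\kappa B(s+1)$ dominant cells for $y$.*

*Its coefficients are computable in polynomial time and have absolute sum $n^{O(1)}$.*

*Proof.* To each cell we attach a polynomial $q$ such that $q\le\mathbf 1[\text{the cell is dominant}]$ and $\mathbb Eq\ge2\kappa$.

For a cell of level $m$, let $q=\mathbf 1[|z_{aij}|=1]$. A cell with $q=1$ is dominant, as no cell follows it in its column. Here $q$ depends on $2L\le4h^2$ variables, and $\mathbb Eq\ge4^{-L}\ge2\kappa$.

For a cell of level $s<m$, put $\zeta_r=z_{a,i+r,j}^2/\sigma_{s+r}^2$ for $0\le r\le m-s$, and let
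$$q=\frac{(\zeta_0-\frac14)(9-\zeta_0)}{20}-\sum_{r\ge1}\Lambda^{-r}\zeta_r.$$
The first term is always less than one, so $q<1$. Suppose that $q>0$. Then $\sigma_s/2<|z_{aij}|<3\sigma_s$ and $\sum_{r\ge1}\Lambda^{-r}\zeta_r<1$. By the Cauchy–Schwarz inequality,
$$\sum_{i'>i}|z_{ai'j}|=\sigma_s\sum_{r\ge1}\Lambda^{-r}\sqrt{\zeta_r}\le\frac{\sigma_s}{\sqrt{\Lambda-1}}=\frac{\sigma_s}8\le\frac{|z_{aij}|}4.$$
So the cell is dominant. Since $\mathbb E\zeta_r=1$ and $\mathbb E\zeta_0^2\le3$, we also have $\mathbb Eq\ge\frac15-\frac1{64}\ge2\kappa$.

Now define
$$\Pi=\sum_{s=0}^m\Bigg(\frac1{\kappa B(s+1)}\sum_{\text{cells of level }s}(q-\mathbb Eq)\Bigg)^4.$$
If $\Pi(y)<1$, then on every level $s$ the values $q(y)$ sum to more than $\kappa B(s+1)$. This proves (ii).

Each $q$ depends only on the coordinates in its own column. So the $q$'s of one level are independent for uniform $y$. Their fourth moments are bounded by an absolute constant, by the inequalities of Khintchine and Minkowski. Hence the $s$-th term of $\Pi$ has mean $O(\kappa^{-4}B^{-2}(s+1)^{-2})$, and (i) follows by summing over $s$. The claims on the degree and the coefficients are clear from the formulas. ∎

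For a constant $A>0$ and $n>4A^2$, split $\mathbb R/\mathbb Z$ into
$$\mathfrak M=\{\theta:\|Q\theta\|\le A/\sqrt n\}$$
and its complement $\mathfrak m$.

**Lemma 16.** *Let $\gamma>0$. If $A$ and $B$ both exceed a constant depending only on $h$ and $\gamma$, then for large $n$ every $y$ with $\Pi(y)<1$ satisfies*
$$\int_{\mathfrak m}|\varphi_y(\theta)|\,d\theta\le\frac\gamma{\sqrt n}.$$

*Proof.* Let $c_1=\kappa/(576Q^2)$. By Lemmas 14 and 15,
$$|\varphi_y(\theta)|\le\exp\big(-c_1B(s+1)\xi^2/\lambda_s^2\big)\qquad\text{whenever }|\xi|\le\lambda_s.$$
The map $\theta\mapsto\xi$ preserves measure, so we integrate over $A/\sqrt n<|\xi|\le\frac12$.

For $|\xi|\le\lambda_0$, take $s=0$. By (3), the bound is at most $\exp(-c_2n\xi^2)$, where $c_2=c_1/(h^4\Lambda^2)$ does not depend on $B$. This range contributes at most
$$\frac1{\sqrt n}\int_{|x|>A}\exp(-c_2x^2)\,dx,$$
which is at most $\gamma/(2\sqrt n)$ for large $A$.

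For $\lambda_{s-1}<|\xi|\le\lambda_s$, use level $s$. By (3), these ranges together contribute at most
$$\frac{2h^2\Lambda\sqrt B}{\sqrt n}\sum_{s\ge1}(3h\Lambda)^s\exp\Big(-\frac{c_1B(s+1)}{(3h\Lambda)^2}\Big),$$
which is at most $\gamma/(2\sqrt n)$ for large $B$. ∎

### E. Proof of Proposition 7

Set $\gamma=\varepsilon c_\Gamma/8$. Write $\mathrm{sinc}\,x=(\sin x)/x$ and $u(y)=\mathrm{wt}(y)-w$. For an integer $u$, define
$$\Psi(u)=\int_{\mathfrak M}e(\theta u)\,d\theta=\frac{2A}{\sqrt n}\,\mathbf 1[Q\mid u]\ \mathrm{sinc}\Big(\frac{2\pi Au}{Q\sqrt n}\Big).$$
The second equality holds because $\mathfrak M$ consists of intervals of radius $A/(Q\sqrt n)$ around the $Q$ multiples of $1/Q$.

The fraction of words of weight $w$ in $y+\mathcal D$ equals $\int_0^1\varphi_y(\theta)e(-\theta w)\,d\theta$. We claim that for every $y$,
$$\Pr_{c\in\mathcal D}[\mathrm{wt}(y+c)=w]\ \ge\ \mathbb E_{c\in\mathcal D}\Psi\big(u(y+c)\big)-\frac\gamma{\sqrt n}-\frac{2A}{\sqrt n}\Pi(y).\tag{6}$$
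If $\Pi(y)<1$, this follows from Lemma 16. Otherwise the right side is negative, since $\Psi\le2A/\sqrt n$.

For even $K\ge16h^2$, let
$$p_K(x)=\sum_{j=0}^{K/2-1}\frac{(-1)^jx^{2j}}{(2j+1)!}-\frac{x^K}{(K+1)!}.$$
By Taylor's theorem, $0\le\mathrm{sinc}\,x-p_K(x)\le2x^K/(K+1)!$ for all real $x$. Define
$$F(y)=\frac{2A}{\sqrt n}\Big(\mathbf 1[Q\mid u(y)]\ p_K\Big(\frac{2\pi A\,u(y)}{Q\sqrt n}\Big)-\Pi(y)\Big)-\frac\gamma{\sqrt n}.$$

Since $u=n/2-w-\frac12\sum_\nu\chi_\nu$, property (F1) holds. Averaging (6) over all $y$ in one coset of $\mathcal D$, and using $p_K\le\mathrm{sinc}$, gives (F2).

For (F3), let $y$ be uniform. We choose the constants in the following order.

1. *Choice of $A$.* We have $|\mathbb E\,e(\theta\,\mathrm{wt}(y))|=|\cos\pi\theta|^n\le\exp(-2n\|\theta\|^2)$. On $\mathfrak m$ we have $\|\theta\|>A/(Q\sqrt n)$. By Fourier inversion, $\mathbb E\Psi(u)\ge\delta-\gamma/\sqrt n$ for large $A$. Fix such an $A$, large enough for Lemma 16 as well.

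2. *Choice of $B$.* By Lemma 15(i), we can take $B$ large enough for Lemma 16 and such that $2A\,\mathbb E\Pi\le\gamma$.

3. *Choice of $K$.* Khintchine's inequality gives $\mathbb Eu^K\le(\Gamma+\sqrt K)^Kn^{K/2}$. So replacing $\mathrm{sinc}$ by $p_K$ lowers the mean by at most
$$\frac{4A}{\sqrt n}\cdot\frac{\big(2\pi A(\Gamma+\sqrt K)/Q\big)^K}{(K+1)!},$$
which is at most $\gamma/\sqrt n$ for large $K$.

Altogether, $\mathbb EF\ge\delta-4\gamma/\sqrt n\ge(1-\varepsilon/2)\delta$. The constants and the subcode $\mathcal D$ do not depend on $w$. For $\mathcal C=\mathbb F_2^n$ we took $h=1$, so $Q=4$. ∎

## VI. Explicit Linear Balancing Sets

When $\mathcal C=\mathbb F_2^n$, we can enlarge $\mathcal D$ so that $F$ has nearly the same mean on every coset.

*Proof of Theorem 5.* Apply Proposition 7 to $\mathbb F_2^n$, with $Q=4$. Let $\mathcal D_1$ be the dual of a shortened BCH code of length $n$ and distance greater than $K$, so that $\dim\mathcal D_1=O(\log n)$. Let $\mathcal D_2$ be spanned by the first $J$ unit vectors, where $J=O(\log n)$ is fixed below. Set
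$$\mathcal D^*=\mathcal D+\mathcal D_1+\mathcal D_2.$$
A coset of $\mathcal D^*$ is a union of cosets of $\mathcal D$. So by (F2), its fraction of words of weight $w$ is at least the mean of $F$ over it.

Expand the indicator in (F1) in characters of $\mathbb Z_4$. This writes $F$ as a combination of the functions
$$e\big(a\,\mathrm{wt}(y)/4\big)\prod_{\nu\in S}\chi_\nu(y),\qquad a\in\{0,1,2,3\},\quad|S|\le K,$$
with coefficients of absolute sum $n^{O(1)}$.

If $a=0$, such a function has the same mean on every coset of $\mathcal D_1$. Indeed, it is constant when $S$ is empty, and otherwise it has mean zero because $\mathcal D_1$ has dual distance greater than $K$.

If $a\ne0$, average over the first $J$ coordinates. Each of them that lies outside $S$ contributes a factor of modulus $|1+e(a/4)|/2\le2^{-1/2}$. So the mean on any coset of $\mathcal D_2$ has modulus at most $2^{-(J-K)/2}$.

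Hence the mean of $F$ on any coset of $\mathcal D^*$ differs from $\mathbb EF$ by at most $n^{O(1)}2^{-(J-K)/2}$. For a suitable $J=O(\log n)$ this is at most $\varepsilon\delta/2$, uniformly in $w$. Now apply (F3). ∎

The construction involves no search. The space $\mathcal D^*$ is spanned by the rows and columns of a bounded number of triangular arrays, a dual BCH code, and $O(\log n)$ unit vectors. By Theorem 1, its dimension is optimal up to a constant factor.

## VII. Conclusion

We have shown that an error-correcting code can be balanced efficiently at the cost predicted by the averaging argument.

1. Every linear code of rate bounded away from zero can be balanced deterministically, in polynomial time, at a cost of $\frac12\log n+0.33$ bits. The averaging bound is also met, up to a factor $1-\varepsilon$, at every weight within $O(\sqrt n)$ of $n/2$.
2. With a randomized set-up, the code may be arbitrary.
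3. Linear balancing sets of dimension $O(\log n)$ can be constructed explicitly.

Several questions remain open.

1. *Can the optimal cost be attained in near-linear time?* For linear codes, Scheme I needs about $n^{3/2}$ additional operations. Neither of our schemes matches the speed of Knuth's method.
2. *Can Theorem 3 be extended to codes of vanishing rate?* The modulus $Q$ in our proof is exponential in $1/R$, so a new idea seems necessary.
3. *Which codes can be converted efficiently at weight $pn$ with $p\ne\frac12$?* Here $\delta$ is exponentially small, and Scheme I is no longer efficient.
4. *What is the least dimension of a linear balancing set?* It lies between $\log n$ and about $\frac32\log n$. Our explicit construction has a much larger constant.
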